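# A short proof of the stability of planar fronts for the nonlocal phase kinetics equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Orlandi proved that planar fronts of the conserved nonlocal phase kinetics equation are stable in cylinders of dimension $D\le3$. Their rates are $t^{-9/13+\delta}$ for the excess free energy and $t^{-5/52+\delta}$ for the $L^1$ distance. We give a short proof based on three quadratic energy estimates and Gronwall's inequality. It needs no smoothing estimates and no smallness in $L^\infty$. It works in every dimension and, under the same hypotheses, gives the sharp rates $t^{-1}$ and $t^{-1/4}$.

## 1. Introduction

### Setting

Let $\Lambda=(\mathbb R/L\mathbb Z)^{D-1}$, $\Omega=\mathbb R\times\Lambda$ and $\beta>1$. Let $J$ be a smooth, radial, compactly supported probability density on $\mathbb R^D$. It acts by convolution on functions on $\Omega$, regarded as periodic functions. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. We study

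$$\partial_t m=\nabla\cdot\big(\nabla m-\sigma(m)\,\nabla J*m\big),\qquad \sigma(m)=\beta(1-m^2),\qquad m(0)=m_0. \tag{1}$$

The associated free energy is

$$\mathcal F(m)=\int_\Omega [f(m)-f(m_\beta)]\,dx+\frac14\int_\Omega\int_{\mathbb R^D}J(y)\,[m(x)-m(x-y)]^2\,dy\,dx,$$

where

$$f(m)=-\frac{m^2}{2}+\frac1\beta\Big[\frac{1+m}2\ln\frac{1+m}2+\frac{1-m}2\ln\frac{1-m}2\Big]$$

and $m_\beta$ is the positive solution of $m_\beta=\tanh(\beta m_\beta)$.

The *front* is a smooth odd function $\bar m=\bar m(x_1)$ such that, for some $C,\lambda>0$,

$$\bar m=\tanh(\beta J*\bar m),\qquad 0<\bar m'\le C\rho,\qquad 0<m_\beta^2-\bar m^2\le C\rho,\qquad \rho:=e^{-\lambda|x_1|}. \tag{2}$$

See [6] and [12, Ch. 8]. The existence of this front is needed to state the theorem, and it is the only result about the model that we quote.

Put $\bar m_c=\bar m(\cdot-c)$. Differentiating in $c$ shows that

$$\int_\Omega(\bar m_a-\bar m_c)=(c-a)\int_\Omega\bar m'. \tag{3}$$

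So if $m_0-\bar m$ is integrable, there is a unique $a$ with

$$\int_\Omega(m_0-\bar m_a)=0. \tag{4}$$

If $|m_0|\le1$ and $m_0-\bar m\in L^2$, then (1) has a unique solution with $|m|\le 1$. It satisfies $m-\bar m\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. The standard argument is recalled in the appendix.

### Previous results

The best result we know for (1) is the following.

**Theorem (Carlen–Orlandi [4, Theorem 1.1]).** *Let $D\le3$ and $M,\delta>0$. There are $\epsilon,C_1,C_2>0$, depending on $\delta,M,\beta,J,L$, with the following property. If $|m_0|\le1$, $\|x_1(m_0-\bar m)\|^2\le M$ and $\|m_0-\bar m\|^2\le\epsilon$, then, with $a$ given by (4),*

$$\mathcal F(m(t))-\mathcal F(\bar m)\le C_2(1+C_1t)^{-(9/13-\delta)},\qquad \|m(t)-\bar m_a\|_1\le C_2(1+C_1t)^{-(5/52-\delta)}.$$

The case $D=1$ is due to Carlen, Carvalho and Orlandi [1, 2]. We know of no other proof of this theorem.

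More is known for the local Cahn–Hilliard equation, to which the method of [1, 2] was applied in [3].

- Otto and Westdickenberg [11] obtained the energy rate $t^{-1}$ on the line, for data at finite $\dot H^{-1}$ distance from a front.
- De Luca, Goldman and Strani [5] extended this to cylinders of dimension at most five, for perturbations small in $L^\infty$.
- Otto, Scholtes and Westdickenberg [10] treated $L^1$-type data on the line, using duality and Schauder estimates.
- Kwon and Shim [9] proved asymptotic orbital stability on the line for $L^2$-small perturbations and nearly quartic potentials.

These results do not cover (1).

### What is new

**Theorem 1.** *Let $D\ge1$. There are $\varepsilon_0,C>0$, depending only on $D,L,\beta,J$, with the following property. Suppose that $|m_0|\le1$,*

$$\varepsilon:=\|m_0-\bar m\|\le\varepsilon_0,\qquad K:=\|(1+|x_1|)(m_0-\bar m)\|<\infty .$$

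*Then for all $t\ge0$, with $a$ given by (4),*

$$|\mathcal F(m(t))-\mathcal F(\bar m)|\le \frac{CK^2}{1+t},\qquad \|m(t)-\bar m_a\|_1\le \frac{CK}{(1+t)^{1/4}} .$$

This contains the Carlen–Orlandi theorem: take $\epsilon=\varepsilon_0^2$ and $C_1=1$, and note that $K^2\le2(\epsilon+M)$. It also removes the restriction on $D$ and makes the smallness threshold independent of $M$. Section 4 shows that both exponents are sharp.

The main point is the simplicity of the proof. Let $v$ be the perturbation in a frame moving with the front, and let $B$ be the Hessian of $\mathcal F$ at $\bar m$. We follow three quadratic quantities: $Q=\langle v,Bv\rangle$, a squared norm $H$ of an antiderivative, and a truncation $W$ of $\|x_1v\|^2$. They satisfy

$$\dot Q\le-\tfrac1C\|\nabla v\|^2,\qquad \dot H+Q\le C(1+H)\|\nabla v\|^2,\qquad \dot W\le CQ+C(1+W)\|\nabla v\|^2 .$$

The first inequality makes $\|\nabla v\|^2$ integrable in time. The second then makes $Q$ integrable, so $Q=O(1/t)$ by monotonicity. The third then keeps $W$ bounded, and interpolation gives the $L^1$ rate.

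In [4] the decay exponent depends on a ratio of constants, which must be computed almost exactly. That requires a sharp uncertainty principle, a dichotomy between small and large dissipation, and a piecewise change of time. Here the values of the constants are irrelevant, so none of this is needed.

We also never differentiate $\mathcal F$ along the flow, and therefore never need to keep $m$ away from $\pm1$. This removes the higher-order smoothing estimates of [4]. Compared with [5, 11], we need no $L^\infty$ smallness, no estimate of the nonlinear dissipation, and no nonlinear ODE argument.

**Credit.** The spectral gap of $B$ goes back to [7]. The weighted Poincaré inequality, the observation that $B$ is nearly scalar on slowly varying functions, and the use of the second moment to reach $L^1$ come from [1, 2, 4]. The use of an $\dot H^{-1}$-type quantity to obtain the rate $1/t$ comes from [11]. Antiderivatives and moving frames are standard in the stability theory of shocks and fronts; see for example [8, 9]. We prove everything we need from these sources.

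## 2. The linearized operator

We write $A\lesssim A'$ for $A\le CA'$, where $C$ depends only on $D,L,\beta,J$. Let $Pg$ be the average of $g$ over $\Lambda$, regarded as a function on $\Omega$. We use the following elementary bounds without comment:

$$\|J*g\|\le\|g\|,\qquad \|J*g\|_\infty+\|\nabla J*g\|\lesssim\|g\|,\qquad \|g-J*g\|+\|g-Pg\|\lesssim\|\nabla g\|.$$

The bound on $g-Pg$ is Poincaré's inequality on $\Lambda$.

Set $\bar\sigma=\sigma(\bar m)$ and $\sigma_*=\sigma(m_\beta)$, so that $0<\sigma_*\le\bar\sigma\le\beta$. We have $\sigma_*<1$, because $\sigma_*$ is the slope of $\tanh(\beta s)$ at its positive fixed point and this function is strictly concave for $s\ge0$.

Differentiating (2) gives $\nabla\bar m=\bar\sigma\,\nabla J*\bar m$. Differentiating further, with the new derivatives in the convolution placed on $J$, gives $|\bar m''|+|\bar m'''|\lesssim\rho$. Also $|\bar\sigma-\sigma_*|+|\nabla J*\bar m|\lesssim\rho$.

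Define

$$Bg=g/\bar\sigma-J*g .$$

This operator is symmetric, is bounded on $L^2$ and on $H^1$, and satisfies $B\bar m'=0$. Since $\nabla\bar\sigma=-2\beta\bar m\,\bar\sigma\,\nabla J*\bar m$, we have

$$\bar\sigma\nabla Bg=\nabla g-\bar\sigma\,\nabla J*g+2\beta\bar m\,g\,\nabla J*\bar m . \tag{5}$$

**Lemma 2.** *Let $g\in L^2$ with $\langle g,\bar m'\rangle=0$. Then*

(a) $\|g\|^2\lesssim\langle g,Bg\rangle$.

*If moreover $g\in H^1$, then*

(b) $\|\rho g\|\lesssim\|\nabla g\|$,

(c) $\|\nabla g\|\lesssim\|\nabla Bg\|\lesssim\|\nabla g\|$.

*Proof.* (a) For any $g\in L^2$, put $q=g/\bar m'$. Expanding the square and using $J*\bar m'=\bar m'/\bar\sigma$ gives

$$\langle g,Bg\rangle=\frac12\int_\Omega\int_{\mathbb R^D}J(y)\,\bar m'(x)\,\bar m'(x-y)\,[q(x)-q(x-y)]^2\,dy\,dx .$$

Thus $B\ge0$. If $Bg=0$, then $q$ is invariant under translation by the elements of the open set $\{J>0\}$. These generate $\mathbb R^D$, so $q$ is constant. Hence $\ker B=\mathbb R\,\bar m'$.

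Next,

$$\bar\sigma Bg=(g-\sigma_*J*g)-(\bar\sigma-\sigma_*)\,J*g .$$

The first operator on the right is invertible because $\sigma_*<1$. The second is Hilbert–Schmidt because $\bar\sigma-\sigma_*\in L^2$. So $B$ is Fredholm and has closed range. A nonnegative self-adjoint operator with closed range is coercive on the orthogonal complement of its kernel.

(b) The function $p=Pg$ lies in $H^1(\mathbb R)$ and is orthogonal to $\bar m'$. Therefore

$$2m_\beta|p(x_1)|=\Big|\int_{\mathbb R}[p(x_1)-p(s)]\,\bar m'(s)\,ds\Big|\lesssim\|\nabla g\|\int_{\mathbb R}|x_1-s|^{1/2}\,\bar m'(s)\,ds\lesssim(1+|x_1|)\|\nabla g\| .$$

Hence $\|\rho g\|\le\|\rho p\|+\|g-Pg\|\lesssim\|\nabla g\|$.

(c) The upper bound follows from (5) and (b). For the lower bound, put

$$\alpha=1/\sigma_*-1>0,\qquad w=Bg,\qquad h=w-\alpha g .$$

Both $w$ and $h$ are orthogonal to $\bar m'$, and

$$Bh=Bw-\alpha w=(1/\bar\sigma-1/\sigma_*)\,w+(w-J*w).$$

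Applying (a) to $h$ and (b) to $w$ gives $\|h\|\lesssim\|Bh\|\lesssim\|\nabla w\|$. Since $\alpha g=w-h$,

$$\|\rho g\|+\|\nabla J*g\|\lesssim\|\rho w\|+\|J*\nabla w\|+\|h\|\lesssim\|\nabla w\| .$$

Solving (5) for $\nabla g$ now gives $\|\nabla g\|\lesssim\|\nabla w\|$. ∎

## 3. Proof of Theorem 1

We will fix a small $\eta\in(0,1]$, and then a small $\varepsilon_0<\eta/3$. Implicit constants do not depend on these choices.

### Step 0. The moving frame

Let

$$G(c,t)=\langle m(t)-\bar m_c,\bar m_c'\rangle=\langle m(t),\bar m_c'\rangle .$$

This function is $C^1$, since

$$\partial_cG=\|\bar m'\|^2-\langle m-\bar m_c,\bar m_c''\rangle,\qquad \partial_tG=\langle m,\bar m_c'''\rangle+\langle\sigma(m)\,\partial_1J*m,\bar m_c''\rangle .$$

For small $\eta$, we have $\partial_cG\ge\frac12\|\bar m'\|^2$ whenever $\|m(t)-\bar m_c\|\le\eta$.

Now $|G(0,0)|\le\varepsilon\|\bar m'\|$, and $\|m_0-\bar m_c\|\le3\varepsilon<\eta$ for $|c|\le2\varepsilon/\|\bar m'\|$. So $G(\cdot,0)$ has a zero $c(0)$ in this interval. By the implicit function theorem it continues to a $C^1$ curve of zeros $c(t)$. Let $[0,T)$ be the maximal interval on which this curve exists and $\|m(t)-\bar m_{c(t)}\|<\eta$.

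For $t<T$ set

$$v(x,t)=m(x+c(t)e_1,t)-\bar m(x).$$

Then $\langle v,\bar m'\rangle=0$, $|v|\le2$ and $\|v\|<\eta$. Since $|c(0)|\lesssim\varepsilon\le\min(1,K)$,

$$\|v(0)\|\le3\varepsilon,\qquad \|(1+|x_1|)\,v(0)\|\lesssim K. \tag{6}$$

Insert $\sigma(\bar m+v)=\bar\sigma-\beta(2\bar m+v)v$ into (1), and use $\nabla\bar m=\bar\sigma\nabla J*\bar m$ and (5). This gives

$$\partial_tv=\nabla\cdot j+\dot c\,\bar m',\qquad j=\bar\sigma\nabla Bv+N, \tag{7}$$

where

$$N=\beta v^2\,\nabla J*\bar m+\beta(2\bar m+v)\,v\;J*\nabla v+\dot c\,v\,e_1 .$$

Locally in time, $v\in C_tL^2\cap L^2_tH^1$ and $\partial_tv\in L^2_tH^{-1}$. So if $A$ is symmetric and bounded on $L^2$ and on $H^1$, then $\langle v,Av\rangle$ is locally absolutely continuous, with derivative $2\langle\partial_tv,Av\rangle$. This follows by mollifying in time, and it justifies the computations below, which hold for almost every $t$.

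We now bound $N$. Since $\|J*\nabla v\|_\infty\lesssim\|\nabla v\|$,

$$|N|\lesssim\rho v^2+(\|\nabla v\|+|\dot c|)\,|v| .$$

Hölder's inequality, the bound $|v|\le2$, the Sobolev embedding $H^1(\Omega)\subset L^{2+4/D}(\Omega)$ and Lemma 2(b) give

$$\|\rho v^2\|\le\|v\|_{D+2}\,\|\rho v\|_{2+4/D}\lesssim\|v\|^{\frac2{D+2}}\,\|\rho v\|_{H^1}\lesssim\eta^{\frac2{D+2}}\|\nabla v\| .$$

Testing (7) with $\bar m'$ gives $\dot c\,\|\bar m'\|^2=\langle j_1,\bar m''\rangle$. By Lemma 2(c) and the last two displays, $|\dot c|\lesssim\|\nabla v\|+\eta|\dot c|$. For small $\eta$ we conclude that

$$|\dot c|\lesssim\|\nabla v\|,\qquad |N|\lesssim\rho v^2+\|\nabla v\|\,|v|,\qquad \|N\|\lesssim\eta^{\frac2{D+2}}\|\nabla v\| . \tag{8}$$

### Step 1. The quadratic energy

Let $Q=\langle v,Bv\rangle$. By Lemma 2(a), $Q$ is comparable to $\|v\|^2$. Test (7) with $Bv$, and use $B\bar m'=0$, (8) and Lemma 2(c):

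$$\tfrac12\dot Q=-\langle\nabla Bv,\ \bar\sigma\nabla Bv+N\rangle\le-\big(\sigma_*-C\eta^{\frac2{D+2}}\big)\|\nabla Bv\|^2 .$$

Fix $\eta$ so small that the bracket is at least $\sigma_*/2$. Then $Q$ is nonincreasing, and Lemma 2 and (6) give

$$\|v(t)\|^2+\int_0^t\|\nabla v\|^2\,ds\lesssim\varepsilon^2\le\min(1,K^2). \tag{9}$$

Fix $\varepsilon_0$ so small that (9) forces $\|v\|\le\eta/2$ on $[0,T)$.

Suppose that $T<\infty$. By (8) and (9), $\dot c\in L^2(0,T)$, so $c(t)$ has a limit $c(T)$. It satisfies $G(c(T),T)=0$ and $\|m(T)-\bar m_{c(T)}\|\le\eta/2$. The implicit function theorem then continues the curve beyond $T$, contradicting maximality. Hence $T=\infty$.

### Step 2. The antiderivative

Put

$$\theta(t)=c(t)-a,\qquad u=Pv-\theta\,\bar m' .$$

Averaging (7) over $\Lambda$ gives $\partial_tu=\partial_1Pj_1$.

By (3) and (4), $\int_\Omega v(0)=\theta(0)\int_\Omega\bar m'$. So $u(0)$ has integral zero, and $|\theta(0)|\lesssim\|v(0)\|_1\lesssim K$. Define

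$$U_0(x_1)=\int_{-\infty}^{x_1}u(y,0)\,dy=-\int_{x_1}^\infty u(y,0)\,dy,\qquad U(t)=U_0+\int_0^tPj_1\,ds .$$

Hardy's inequality states that $\int_0^\infty\big(\int_x^\infty g\big)^2dx\le4\int_0^\infty x^2g^2\,dx$. Applying it on each half-line and using (6), we get

$$\|U_0\|\le2\|x_1u(0)\|\lesssim K .$$

Thus $U$ is locally absolutely continuous in time with values in $L^2$, and $\partial_1U=u$ for all $t$.

Testing $\partial_1U=u$ with $\bar m'$ gives $\theta\|\bar m'\|^2=\langle U,\bar m''\rangle$. So $|\theta|\lesssim\|U\|$. Because $U$ depends only on $x_1$,

$$\|U\|_\infty\lesssim\|U\|+\|u\|\lesssim1+\|U\| .$$

Let $H=\int_\Omega U^2/\bar\sigma$, which is comparable to $\|U\|^2$. The weight $1/\bar\sigma$ cancels the factor $\bar\sigma$ in $j$. Integrating by parts and using $B\bar m'=0$, we find

$$\tfrac12\dot H=\langle U/\bar\sigma,j_1\rangle=-\langle u,Bv\rangle+\langle U/\bar\sigma,N_1\rangle=-Q+\langle v-Pv,Bv\rangle+\langle U/\bar\sigma,N_1\rangle .$$

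By (8) and Lemma 2(b), the last two terms are bounded by a constant times

$$\|\nabla v\|\,\|v\|+\|U\|_\infty\|v\|\,\|\rho v\|+\|U\|\,\|v\|\,\|\nabla v\|\lesssim(1+H)^{1/2}\,Q^{1/2}\,\|\nabla v\| .$$

Young's inequality therefore gives

$$\dot H+Q\le C(1+H)\|\nabla v\|^2 .$$

Apply Gronwall's inequality to $H(t)+\int_0^tQ$, using (9) and $H(0)\lesssim K^2$. This yields $\int_0^\infty Q\lesssim K^2$. Since $Q$ is nonincreasing, $(1+t)Q(t)\le Q(0)+\int_0^tQ$. Hence

$$\int_0^\infty\|v\|^2\,dt\lesssim K^2,\qquad \|v(t)\|^2\lesssim\frac{K^2}{1+t}. \tag{10}$$

### Step 3. The second moment

Let $\omega=\min(|x_1|,n)$, $z=\omega v$ and $W=\|z\|^2$. The constants in this step do not depend on $n$. By (5), (8) and $|v|\le2$,

$$\big|j-(\nabla v-\sigma_*\nabla J*v)\big|\lesssim\rho\,\big(|v|+|\nabla J*v|\big)+\|\nabla v\|\,|v| .$$

We multiply by $\omega$ and note that $\omega\rho\lesssim1$. Since $\omega$ is 1-Lipschitz,

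$$|\omega\nabla v-\nabla z|\le|v|,\qquad |\omega\,\nabla J*v-\nabla J*z|(x)\le\int_{\mathbb R^D}|y|\,|\nabla J(y)|\,|v(x-y)|\,dy .$$

Therefore

$$\omega j=\nabla z-\sigma_*J*\nabla z+r,\qquad \|r\|\lesssim\|v\|+\|\nabla v\|\,\|z\| .$$

Test (7) with $\omega^2v$, whose gradient is $\omega(\nabla z+v\nabla\omega)$:

$$\begin{aligned}\tfrac12\dot W&=-\langle\nabla z+v\nabla\omega,\ \nabla z-\sigma_*J*\nabla z+r\rangle+\dot c\,\langle\omega^2\bar m',v\rangle\\&\le-(1-\sigma_*)\|\nabla z\|^2+\|\nabla z\|\big(\|r\|+2\|v\|\big)+\|v\|\,\|r\|+C\|\nabla v\|\,\|v\| .\end{aligned}$$

Since $\sigma_*<1$, Young's inequality gives

$$\dot W\le C\|v\|^2+C(1+W)\|\nabla v\|^2 .$$

Gronwall's inequality with (6), (9) and (10) gives $W(t)\lesssim K^2$. Letting $n\to\infty$, we obtain

$$\|x_1v(t)\|\lesssim K. \tag{11}$$

### Step 4. Conclusion

Applying Cauchy–Schwarz on $\{|x_1|\le R\}$ and on its complement gives, for every $R>0$,

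$$\|v\|_1\lesssim R^{1/2}\|v\|+R^{-1/2}\|x_1v\| . \tag{12}$$

With $R=(1+t)^{1/2}$, (10) and (11) give $\|v(t)\|_1\lesssim K(1+t)^{-1/4}$.

In particular $u(t)$ is integrable. It is the derivative of $U(t)\in L^2$, so its integral vanishes. By (3), this says that $\int_\Omega v(t)=\int_\Omega(\bar m_a-\bar m_{c(t)})$. The last integrand has constant sign because $\bar m$ is monotone. Hence

$$\|m(t)-\bar m_a\|_1\le\|v(t)\|_1+\|\bar m_{c(t)}-\bar m_a\|_1\le2\|v(t)\|_1\lesssim K(1+t)^{-1/4}. \tag{13}$$

Finally, (2) gives $f'(\bar m)=J*\bar m-\bar m$. Using translation invariance and expanding the quadratic term of $\mathcal F$, we get

$$\mathcal F(m(t))-\mathcal F(\bar m)=\int_\Omega\big[f(\bar m+v)-f(\bar m)-f'(\bar m)v\big]\,dx+\tfrac12\langle v,v-J*v\rangle . \tag{14}$$

The integrand is at most $Cv^2$ in absolute value. Where $|v|\le(1-m_\beta)/2$, this is Taylor's theorem. Elsewhere it holds because $f$ is bounded on $[-1,1]$ and $f'(\bar m)$ is bounded. So by (10),

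$$|\mathcal F(m(t))-\mathcal F(\bar m)|\lesssim\|v(t)\|^2\lesssim\frac{K^2}{1+t}.$$

This proves Theorem 1. ∎

## 4. The exponents are sharp

This section is not needed for Theorem 1. It shows that neither exponent can be improved uniformly over the data allowed in [4].

**Proposition 3.** *Let $M>0$. There are $\kappa,\tau>0$ such that, for every large $R$, there is a datum with $|m_0|\le1$, $\|x_1(m_0-\bar m)\|^2=M$ and $\|m_0-\bar m\|=O(1/R)$ whose solution satisfies, at $t=\tau R^2$,*

$$\|m(t)-\bar m_a\|_1\ge\kappa\,t^{-1/4},\qquad \mathcal F(m(t))-\mathcal F(\bar m)\ge\kappa\,t^{-1}.$$

*Proof.* Choose $\phi\in C_c^\infty((1,2))$ with $\int\phi=0$ and $L^{D-1}\int s^2\phi(s)^2\,ds=M$. Constants may now depend on $\phi$. Put $\phi_R=\phi(x_1/R)$ and $m_0=\bar m+R^{-3/2}\phi_R$. For large $R$, Theorem 1 applies with $a=0$, $\varepsilon\lesssim1/R$ and $K\lesssim1$.

The flux in (1) is a translate of $j-\dot c\,v\,e_1$. By (8) and Lemma 2(c), its $L^2$ norm is at most $C\|\nabla v\|$. So (9) gives

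$$|\langle m(t)-m_0,\phi_R\rangle|\lesssim\|\nabla\phi_R\|\,t^{1/2}\varepsilon\lesssim R^{-3/2}t^{1/2}.$$

On the other hand, $\langle m_0-\bar m,\phi_R\rangle\gtrsim R^{-1/2}$. Taking $t=\tau R^2$ with $\tau$ small and fixed, we get $\|m(t)-\bar m\|_1\gtrsim R^{-1/2}$. This is the first claim.

Optimizing (12) and using (11) and (13) gives $\|m(t)-\bar m\|_1^2\lesssim\|v(t)\|$. Thus $\|v(t)\|^2\gtrsim R^{-2}$. It remains to bound (14) below by a multiple of $\|v\|^2$ when $\|v\|$ is small.

Write $v=v_1+v_2$, where $v_2=v\,\mathbf 1_{\{|v|>\|v\|^{1/2}\}}$. Then $\|v_2\|_1\le\|v\|^{3/2}$. Since $\langle v,\bar m'\rangle=0$, it follows that

$$\|J*v_2\|+|\langle v_1,\bar m'\rangle|\lesssim\|v\|^{3/2}.$$

We have $f''+1=1/\sigma\ge1/\beta$. In (14), use this lower bound where $v_2\ne0$ and Taylor's theorem elsewhere. Then apply Lemma 2(a) to the component of $v_1$ orthogonal to $\bar m'$. For small $\|v\|$ this gives

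$$2\big[\mathcal F(\bar m+v)-\mathcal F(\bar m)\big]\ge\langle v_1,Bv_1\rangle+\beta^{-1}\|v_2\|^2-C\|v\|^{5/2}\gtrsim\|v\|^2 .\qquad∎$$

## Appendix. Existence and uniqueness

Let $\chi(s)=\max(-1,\min(1,s))$ and

$$\Gamma(w)=\sigma\big(\chi(\bar m+w)\big)\,\nabla J*\chi(\bar m+w)-\nabla\bar m .$$

Then $\Gamma(0)=0$, and $\Gamma$ is globally Lipschitz on $L^2$ and on $L^\infty$. On both spaces, $\nabla e^{t\Delta}$ has norm at most $Ct^{-1/2}$. So the equation

$$w(t)=e^{t\Delta}(m_0-\bar m)-\int_0^t\nabla\cdot e^{(t-s)\Delta}\,\Gamma(w(s))\,ds$$

can be solved by contraction on successive time intervals of a fixed length. This gives $w\in C([0,\infty);L^2)$. Since $\Gamma(w)\in C([0,\infty);L^2)$, the energy estimate for the heat equation gives $w\in L^2_{\rm loc}([0,\infty);H^1)$.

The function $m=\bar m+w$ solves (1) with $\chi(m)$ in place of $m$ in the drift term. That term vanishes where $|m|\ge1$. Testing with $(\pm m-1)_+$ therefore shows that $\|(\pm m-1)_+\|$ is nonincreasing, hence zero. So $|m|\le1$, and $m$ solves (1).

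Every distributional solution of (1) with values in $[-1,1]$ and datum $m_0$ satisfies the same integral equation. This includes the classical solutions considered in [4]. The contraction estimate in $L^\infty$ shows that any such solution equals $m$.
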